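\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Ramsey Multiplicity of Triangles with Many Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m_c(3)$ be the asymptotic minimum density of monochromatic triangles in a $c$-edge-coloring of a complete graph. Kiem, Pokutta, and Spiegel proved that $m_4(3)=1/256$ and conjectured that $m_c(3)^{-1/2}=R_{c-1}(3)-1$ for all $c\ge 3$. We prove this identity up to an additive error of $o((c-1)!)$. The resulting lower bound on $m_c(3)$ cannot be improved by a constant factor without improving the upper bound on multicolor Ramsey numbers. We also show that $m_c(3)\ge(3(c-1)!)^{-2}$ for every $c$ and that $m_5(3)\ge 1/4900$.
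\end{abstract}

\section{Introduction}

A theorem of Goodman~\cite{Goodman59} from 1959 implies that the proportion of monochromatic triangles in a two-edge-coloring of $K_n$ is at least $1/4-o(1)$. His question about more colors~\cite{Goodman85} has since been answered twice, both times by a flag algebra computation. Cummings et al.~\cite{CKPSTY} obtained the value $1/25$ for three colors, and Kiem, Pokutta, and Spiegel~\cite{KPS} obtained $1/256$ for four. In each case the minimum $m_c(3)$ equals $(R_{c-1}(3)-1)^{-2}$, the value of a construction of Fox~\cite{Fox}. Conjecture~7.1 in~\cite{KPS} predicts this for every number of colors, but no case with $c\ge5$ is known. We prove the conjectured identity on the scale of $(c-1)!$, which is the order of the best upper bound on $R_{c-1}(3)$.

\begin{theorem}\label{thm:intro}
As $c\to\infty$, we have
\[
m_c(3)^{-1/2}=R_{c-1}(3)+o\big((c-1)!\big).
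\]
Moreover, $m_c(3)\ge\big(3(c-1)!\big)^{-2}$ for every $c\ge1$.
\end{theorem}

This improves the best general lower bound that we are aware of by a factor of order $c^2$. It does not settle the conjecture, and the error term dominates if $R_k(3)=o(k!)$. Section~\ref{sec:background} contains the precise statements and their consequences.

The proof uses the four-color theorem of~\cite{KPS} as the base of an induction and involves no further computation. As in the argument of Greenwood and Gleason~\cite{GG}, we pass to the color neighborhoods of a vertex. The main difficulty is to pay for only $c-1$ of these $c$ neighborhoods. We do so by counting the triangles that the neighborhoods cut apart. When this count is nearly tight, most monochromatic triangles lie in cliques. We then descend to a bounded number of colors, where these cliques yield a Ramsey coloring.

\paragraph{Outline} Section~\ref{sec:background} reviews earlier work and states our results. Section~\ref{sec:partial} introduces the partial colorings on which the induction runs, and Section~\ref{sec:counting} proves the neighborhood inequality. Its nearly tight case is analyzed in Section~\ref{sec:stability}. The main statements are derived in Section~\ref{sec:proofs}, and Section~\ref{sec:discussion} describes what remains open.

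\section{The Ramsey Multiplicity Problem}\label{sec:background}

Let $m_c(3;n)$ be the smallest proportion of monochromatic triangles in a coloring of the edges of $K_n$ with colors from $[c]=\{1,\dots,c\}$. By averaging, it is non-decreasing in $n$, and $m_c(3)$ denotes its limit. A coloring of a complete graph is \emph{triangle-free} if it has no monochromatic triangle, and $R_c(3)$ is the least order for which no triangle-free $c$-coloring exists. We abbreviate
\[
M_c=m_c(3)^{-1/2}\qquad\text{and}\qquad r_c=R_c(3)-1 .
\]
The known values are $M_1=1$, $M_2=2$, $M_3=5$, and $M_4=16$.

Fox's construction replaces each vertex of a triangle-free $(c-1)$-coloring by a large clique in the remaining color. The cliques need not all have the same color. Say that a vertex \emph{misses} a color if none of its edges has that color. Let $s_c$ be the largest order of a triangle-free $c$-coloring in which every vertex misses some color. Such colorings are special cases of the local colorings of~\cite{GLST}. If we replace each vertex by a clique in a color that it misses, then all monochromatic triangles lie inside the cliques. Hence
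\begin{equation}\label{eq:chain}
r_{c-1}\le s_c\le M_c .
\end{equation}

Product colorings give $r_k\ge 2^k$, and Greenwood and Gleason~\cite{GG} showed that $r_k\le kr_{k-1}+1$, so that $r_k\le e\,k!$. Their recursion says that $r_k/k!+\sum_{j>k}1/j!$ is non-increasing. The limit
\[
\rho=\lim_{k\to\infty} r_k/k!
\]
therefore exists and satisfies $\rho\le e-(65-r_4)/24$, see also Eliahou~\cite{Eliahou}. The bound $R_4(3)\le62$ of Fettes, Kramer, and Radziszowski~\cite{FKR} gives $\rho\le e-1/6$. The recent bound $R_4(3)\le 60$ of Tatarevic~\cite{Tatarevic} gives $\rho\le e-1/4$. A construction due to OpenAI shows that $R_k(3)=k^{\Theta(k)}$, see Steiner~\cite{Steiner}, but it is not known whether $\rho>0$.

\subsection{An arbitrary number of colors}

The general lower bounds on $m_c(3)$ that we know of use only that any $R_c(3)$ vertices span a monochromatic triangle. De Caen's bound on Tur\'an densities~\cite{deCaen} turns this into
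\begin{equation}\label{eq:decaen}
m_c(3)\ge \binom{r_c}{2}^{-1},
\end{equation}
which gives $M_c=O(c!)$. Our main result replaces $r_c$ by $r_{c-1}$ on the factorial scale.

\begin{theorem}\label{thm:main}
We have $M_c/(c-1)!\to\rho$ as $c\to\infty$. In particular,
\[
m_c(3)\ge\Big(\big(e-\tfrac14+o(1)\big)(c-1)!\Big)^{-2},
\]
and if $\rho>0$, then $m_c(3)=(1+o(1))\,(R_{c-1}(3)-1)^{-2}$.
\end{theorem}

Only the numerical constant $e-1/4$ relies on~\cite{Tatarevic}. By~\eqref{eq:chain}, a smaller constant would improve the upper bound on $R_k(3)$. Conversely, Theorem~\ref{thm:main} transfers any future bound on $\rho$ to the multiplicity problem. The proof also yields the following two statements.

\begin{theorem}\label{thm:explicit}
We have $M_c\le 3(c-1)!$ for every $c\ge1$, and $M_5\le70$.
\end{theorem}

\begin{theorem}\label{thm:recursion}
For $c>10^6$ we have $M_c\le(c-1)M_{c-1}+1$.
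\end{theorem}

The latter is the exact analogue of the Greenwood--Gleason recursion. The known values satisfy it with equality for $c=2,3,4$.

\subsection{The five-color case}

Chung~\cite{Chung} proved that $R_4(3)\ge51$. Together with Theorem~\ref{thm:explicit}, this gives
\[
\frac1{4900}\le m_5(3)\le\frac1{2500},
\]
whereas~\eqref{eq:decaen} with $r_5\le296$ gives the lower bound $1/43660$. Question~4 in~\cite{CKPSTY} asks whether Fox's construction with balanced parts is exactly optimal for large $n$. This holds for three and four colors~\cite{CKPSTY,KPS}. For five colors it fails unless Chung's bound can be improved.

\begin{proposition}\label{prop:five}
If $R_4(3)=51$, then for every $u\ge1$ some five-coloring of $K_{100u+1}$ has $u$ fewer monochromatic triangles than Fox's construction with balanced parts.
\end{proposition}

\section{Partial colorings}\label{sec:partial}

The color-$i$ neighborhood of a vertex may contain a few edges of color $i$. To apply induction to it, we erase the color of these edges and charge a fixed price for each.

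\subsection{Weights and admissible pairs}

A \emph{partial $c$-coloring} is a symmetric map $G\colon V\times V\to\{0\}\cup[c]$ on a finite set $V$ with $G(v,v)=0$, together with a \emph{weight} $w>0$. Pairs with value $0$, including the diagonal, are \emph{blank}. For $X\subseteq V^p$ we write $|X|=w^p\cdot\#X$ for its \emph{mass}, and $\int_Xf=w^p\sum_{x\in X}f(x)$.

In a partial coloring, a \emph{triangle} always means an ordered triple whose three pairs have the same color in $[c]$. Let $\mT$ be the set of triangles. Put $\nu=|V|$ and $T=|\mT|$, and let $U$ be the mass of the ordered blank pairs. For $\lambda>0$ define
\[
\Phi_\lambda(G)=3\nu-T-\lambda U .
\]
Splitting every vertex into $q$ twins of weight $w/q$, with blank pairs between twins, changes none of $\nu$, $T$, and $U$.

\begin{definition}
A pair $(A,\lambda)$ of positive reals is \emph{admissible for $c$ colors} if $\Phi_\lambda(G)\le2A$ for every partial $c$-coloring $G$ of any weight.
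\end{definition}

\begin{lemma}\label{lem:admissible}
For every $\lambda>0$ we have $\sup_G\Phi_\lambda(G)\ge2M_c$, so $M_c\le A$ whenever $(A,\lambda)$ is admissible for $c$ colors. Conversely, $\big(M_c,\,27M_c/(8c)\big)$ is admissible for $c$ colors.
\end{lemma}

\begin{proof}
Give a coloring attaining $m_c(3;n)$ the weight $M_c/n$. Then $\nu=M_c$, $T\le m_c(3)\nu^3=M_c$, and $U=\nu^2/n$. Letting $n\to\infty$ proves the first claim.

Now take any partial $c$-coloring, split its vertices into many twins, and color the blank pairs of distinct vertices independently and uniformly at random. The triples containing a blank pair have mass at most $3\nu U$, and each becomes monochromatic with probability at most $1/c$. In the limit we obtain
\begin{equation}\label{eq:fill}
T+\frac{3\nu}{c}\,U\ge\frac{\nu^3}{M_c^2}.
\end{equation}
Let $A=M_c$ and $\lambda=27A/(8c)$. If $\nu\le9A/8$, then~\eqref{eq:fill} gives $T+\lambda U\ge\nu^3/A^2\ge3\nu-2A$. Otherwise we multiply~\eqref{eq:fill} by $9A/(8\nu)<1$ and get $T+\lambda U\ge9\nu^2/(8A)\ge3\nu-2A$.
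\end{proof}

\subsection{Optimal partial colorings}

Fix $c$ and $\lambda$. By~\eqref{eq:fill}, $\Phi_\lambda$ is negative once $\nu$ exceeds a bound independent of $w$. For each $w$, some partial $c$-coloring of weight $w$ therefore maximizes $\Phi_\lambda$, and we call it \emph{optimal for $\lambda$}. By splitting vertices, we find optimal colorings of arbitrarily small weight whose value is arbitrarily close to $\sup\Phi_\lambda$. We only consider optimal colorings with $\Phi_\lambda\ge1$, so $\nu\ge1/3$. The constants in $O(w)$ may depend on all fixed parameters, but not on $w$.

Let $N_i(v)=\{x\mid G(v,x)=i\}$ and $d_i(v)=|N_i(v)|$, and write $u(v)=d_0(v)\ge w$. For $i\in[c]$, let $t_i(v)$ be the mass of the ordered pairs of color $i$ inside $N_i(v)$, and put $t(v)=\sum_{i\in[c]}t_i(v)$. Then $\int_Vt=T$ and $\int_Vu=U$. If $xy$ is a pair or $xyz$ a triangle of color $j\in[c]$, we write $d(xy)$ and $d(xyz)$ for the mass of the common color-$j$ neighborhood. The next lemma uses vertex duplication in the manner of Zykov~\cite{Zykov}.

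\begin{lemma}\label{lem:optimal}
If $G$ is optimal for $\lambda$, then
\begin{itemize}\itemsep0em
\item[(i)] $d(xy)\le\lambda/3$ for every non-blank pair $xy$,
\item[(ii)] $t(v)\le1$ and $u(v)\le3/(2\lambda)+w/2$ for every vertex $v$,
\item[(iii)] $\nu-T=\frac23\lambda U+O(w)$ and $\Phi_\lambda(G)\le2\nu+O(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
Making $xy$ blank changes $\Phi_\lambda$ by $w^2(6d(xy)-2\lambda)$, which gives (i). Deleting $v$ changes it by $w(3t(v)+2\lambda u(v)-3-\lambda w)$. Adding a twin of $v$, joined to $v$ by a blank pair, changes it by $w(3-3t(v)-2\lambda u(v)-\lambda w)$. Hence
\[
-\lambda w\le 3t(v)+2\lambda u(v)-3\le\lambda w .
\]
This gives (ii), as $u(v)\ge w$. Integrating over $v$ gives the first part of (iii), and thus $\Phi_\lambda(G)=2\nu-\lambda U/3+O(w)$.
\end{proof}

\section{Counting inside neighborhoods}\label{sec:counting}

Let $c=k+1$, let $(A,\lambda')$ be admissible for $k$ colors, and assume that $\ell=\lambda'/A\le1$. Let $G$ be a partial $c$-coloring that is optimal for some $\lambda$.

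\subsection{The neighborhood inequality}

For $v\in V$ and $i\in[c]$, let $T_i(v)$ be the mass of the triangles in $N_i(v)$ whose color is not $i$, and let $U_i(v)$ be the mass of the blank pairs in $N_i(v)$. Define
\[
Y_i=T_i+\lambda'U_i,\qquad \sigma_i=Y_i-(1-t_i)(3d_i-2A),\qquad \sigma=\sum_{i\in[c]}\sigma_i ,
\]
all of which are functions of $v$. The induction hypothesis enters only through the following bounds.

\begin{lemma}\label{lem:surplus}
With $\zeta=\min(d_i/A,1)$, every vertex satisfies
\[
\sigma_i\ge(1-t_i)(2A-3d_i)\qquad\text{and}\qquad\sigma_i\ge At_i\,\zeta(\zeta^2-\ell).
\]
Consequently $\sigma_i\ge-\frac23At_i\max(\ell-\frac49,0)$.
\end{lemma}

\begin{proof}
The first bound is just $Y_i\ge0$. For the second we may assume $d_i>0$. Restrict $G$ to $N_i(v)$, make the pairs of color $i$ blank, and multiply the weight by $\theta=1/\zeta\ge1$. The result is a partial $k$-coloring, so admissibility gives
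\[
2A\ge3\theta d_i-\theta^3T_i-\lambda'\theta^2(U_i+t_i)\ge3\theta d_i-\theta^3Y_i-\lambda'\theta^2t_i .
\]
If $d_i\le A$, this reads $Y_i\ge A(\zeta^3-\ell\zeta t_i)$, and hence
\[
\sigma_i/A\ge(1-t_i)(\zeta^3-3\zeta+2)+t_i\zeta(\zeta^2-\ell)\ge t_i\zeta(\zeta^2-\ell).
\]
If $d_i\ge A$, it reads $Y_i\ge3d_i-2A-\lambda't_i$, and hence $\sigma_i\ge t_i(3d_i-2A-\lambda')\ge At_i(1-\ell)$.

For the last claim, the first bound gives $\sigma_i\ge0$ when $\zeta\le2/3$, and $\zeta(\zeta^2-\ell)$ is increasing on $[2/3,1]$.
\end{proof}

For a triangle $\tau=xyz$ of color $j$, define
\[
\kappa(\tau)=d(xy)+d(xz)+d(yz)-d(xyz).
\]
Let $g(\tau)$ be the mass of the vertices $v$ with $G(v,x)=G(v,y)=G(v,z)\notin\{0,j\}$. Let $\omega(\tau)$ be the mass of all other vertices outside $N_j(x)\cup N_j(y)\cup N_j(z)$. By inclusion--exclusion,
\begin{equation}\label{eq:inclexcl}
\nu=g(\tau)+\omega(\tau)+d_j(x)+d_j(y)+d_j(z)-\kappa(\tau).
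\end{equation}

\begin{proposition}\label{prop:key}
We have
\[
\Phi_\lambda(G)+\Big(\lambda-\lambda'-\frac{4A\lambda+9}{3\nu}\Big)U+\frac1\nu\Big(\int_V\sigma+\int_\mT\omega\Big)\le2kA+\frac1\nu\int_\mT\kappa+O(w).
\]
\end{proposition}

\begin{proof}
Double counting gives $\int_\mT g=\int_V\sum_iT_i$. Each of the three degree terms in~\eqref{eq:inclexcl} integrates over $\mT$ to $\int_V\sum_it_id_i$. Since also $\sum_iU_i(v)\le U$ for every $v$, integrating~\eqref{eq:inclexcl} yields
\[
\int_V\sum_{i\in[c]}(Y_i+3t_id_i)+\int_\mT\omega\le\nu T+\lambda'\nu U+\int_\mT\kappa .
\]
By definition $Y_i+3t_id_i=\sigma_i+3d_i-2A(1-t_i)$, and $\sum_{i\in[c]}d_i=\nu-u$. The first integral therefore equals
\[
\int_V\sigma+3\nu^2-3U-2kA\nu-2A(\nu-T).
\]
Substitute $\nu-T=\frac23\lambda U+O(w)$ in the last term, divide by $\nu$, and use $3\nu-T=\Phi_\lambda(G)+\lambda U$.
\end{proof}

\subsection{An explicit recursion}

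The codegree bound in Lemma~\ref{lem:optimal}(i) gives $\kappa\le\lambda$. On average, a factor of almost three can be saved.

\begin{lemma}\label{lem:kappa}
If $\lambda\ge9$, then $\int_\mT\kappa\le(\lambda/3+3/\lambda)\,T$.
\end{lemma}

\begin{proof}
Fix a pair $xy$ of color $j$ and let $Z=N_j(x)\cap N_j(y)$. The integral $\int_{z\in Z}(2d(xz)-d(xyz))$ is the mass of the ordered pairs of color $j$ in $N_j(x)$ that have at least one end in $Z$. It is thus at most $t_j(x)\le1$. Averaging this with the same bound for $y$ gives $\int_{z\in Z}(\kappa(xyz)-d(xy))\le1$.

For a triangle $\tau$, let $h(\tau)$ be the sum of $\kappa(\tau)-d(f)-1/d(f)$ over those of its three edges $f$ with $d(f)\ge1$. Since $|Z|=d(xy)$, we have just shown that $\int_\mT h\le0$. It remains to check that $\kappa\le L+h$, where $L=\lambda/3+3/\lambda$. If $\tau$ has no such edge, then $\kappa\le3\le L$. Otherwise fix one such edge $f$. Its term is at least $\kappa-L$, because $1\le d(f)\le\lambda/3$. Any other such edge $f'$ satisfies $\kappa-d(f')\ge d(f)\ge1\ge1/d(f')$, so its term is non-negative.
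\end{proof}

From now on, let $\lambda_c=\frac{27}{40}c(c+1)$.

\begin{proposition}\label{prop:explicit}
The pair $(70,\lambda_5)$ is admissible for five colors, and $(3(c-1)!,\lambda_c)$ is admissible for $c$ colors whenever $c\ge4$.
\end{proposition}

\begin{proof}
Put $A_4=16$, $A_5=70$, and $A_c=(c-1)A_{c-1}+\lambda_c/5$ for $c\ge6$. The first term of $\sum_{j\ge6}\lambda_j/(5(j-1)!)$ is $0.04725$, and consecutive terms have ratio at most $2/9$. Hence $A_c/(c-1)!<70/24+0.061<3$ for all $c\ge4$. We prove by induction that $(A_c,\lambda_c)$ is admissible for $c$ colors. For $c=4$ this follows from $M_4=16$~\cite{KPS} and Lemma~\ref{lem:admissible}, since $\lambda_4=27/2$.

Suppose that it fails for $c=k+1\ge5$, and set $A=A_k$, $\lambda'=\lambda_k$, and $\lambda=\lambda_c$. For some $\eta>0$ there are optimal colorings of arbitrarily small weight with $\Phi_\lambda\ge2A_c+\eta$. For small $w$ they satisfy $\nu\ge A_c\ge kA$. The coefficient of $U$ in Proposition~\ref{prop:key} equals
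\[
\lambda\Big(\frac2{k+2}-\frac{4A+9/\lambda}{3\nu}\Big).
\]
It is positive, as the second fraction is below $0.31$ for $k=4$ and below $1.34/k$ for $k\ge5$. Proposition~\ref{prop:key}, Lemmas~\ref{lem:surplus} and~\ref{lem:kappa}, and $T\le\nu$ now give
\[
\Phi_\lambda\le2kA+\frac\lambda3+\frac3\lambda+\frac23A\max\Big(\ell-\frac49,0\Big)+O(w).
\]
For $k=4$ we have $\ell=27/32$ and $\lambda=81/4$, so the right side is below $139.2+O(w)$. For $k\ge5$ we have $\ell<4/9$ and $\lambda/3+3/\lambda\le2\lambda/5$, so it is at most $2A_c+O(w)$. Both are contradictions for small $w$.
\end{proof}

\section{Stability results from the neighborhood inequality}\label{sec:stability}

We now study Proposition~\ref{prop:key} when it is nearly tight. Section~\ref{sec:tight} shows that most triangles then lie in monochromatic cliques. Such cliques also drive the stability arguments in~\cite{CKPSTY,KPS}, where they are found through a flag algebra certificate. Section~\ref{sec:descent} uses them to bound $M_c$ in terms of $s_l$ for a fixed $l$, and Section~\ref{sec:missing} compares $s_l$ with $r_{l-1}$.

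\subsection{Tight triangles}\label{sec:tight}

Let $\bar u_c=c\,2^{1-c}$. In this subsection and the next we make two assumptions.
\begin{itemize}\itemsep0em
\item[(A1)] We have $k=c-1\ge10^6$ and $M_c\ge(k-1)A$, where $A=M_k$.
\item[(A2)] The partial $c$-coloring $G$ is optimal for $\lambda=6A/k$. It satisfies $\nu\ge M_c-1$ and $u(v)\le\bar u_c$ for all $v$.
\end{itemize}
Since $A\ge2^{k-1}$, Lemma~\ref{lem:optimal} shows that (A2) holds for every coloring that is optimal for $\lambda$, has $\Phi_\lambda\ge2M_c-1$, and has small enough weight. We use the notation of Section~\ref{sec:counting} with $\lambda'=27A/(8k)$, which is permitted by Lemma~\ref{lem:admissible}. Then $\ell\le1/800$, so all $\sigma_i$ are non-negative. Moreover $d(xy)\le2A/k$ for every non-blank pair.

\begin{definition}
A color $j$ is \emph{good} at a vertex $x$ if $d_j(x)\le A/20$ and $d_i(x)\ge A/2$ for all $i\in[c]\setminus\{j\}$. A triangle $\tau$ is \emph{tight} if its color is good at all three of its vertices and $\omega(\tau)\le A/20$.
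\end{definition}

Let $B$ be the mass of the triangles that are not tight. At most one color is good at $x$, and we denote it by $j(x)$ if it exists. Let $C(x)$ be the set of vertices other than $x$ that lie in a tight triangle with $x$.

\begin{lemma}\label{lem:clique}
Every pair of vertices of $C(x)$ is blank or has color $j(x)$. Moreover $|C(x)|\le1+\bar u_c$.
\end{lemma}

\begin{proof}
Let $xyz$ be tight of color $j=j(x)$, and let $i\in[c]\setminus\{j\}$. A vertex of $N_i(x)\setminus N_i(z)$ lies in $N_j(y)\cup N_j(z)$ or is counted by $\omega(xyz)$. Thus $|N_i(x)\setminus N_i(z)|\le3A/20$ for every $z\in C(x)$. For $z,z'\in C(x)$ it follows that
\[
|N_i(z)\cap N_i(z')|\ge A/2-3A/10>2A/k ,
\]
so $zz'$ does not have color $i$. Finally, $|C(x)|^2\le t(x)+\bar u_c|C(x)|\le 1+\bar u_c|C(x)|$.
\end{proof}

\begin{proposition}\label{prop:stability}
Under (A1) and (A2), we have
\[
\Phi_\lambda(G)+\frac{AB}{10^6\,\nu}\le2kA+2+O(w).
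\]
\end{proposition}

\begin{proof}
Fix a vertex. By Lemma~\ref{lem:surplus}, $d_j>A/20$ implies $\sigma_j\ge At_j/16000$, and $d_i<A/2$ implies $\sigma_i\ge\frac A2(1-t_i)\ge\frac A2\sum_{j\ne i}t_j$. The sum of $t_j$ over the colors that are not good is therefore at most $16002\,\sigma/A$. Hence
\begin{equation}\label{eq:gain}
B\le\frac{20}A\int_\mT\omega+\frac{3\cdot16002}A\int_V\sigma\le\frac{50000}A\Big(\int_V\sigma+\int_\mT\omega\Big).
\end{equation}

Next we bound $\int_\mT\kappa$. Let $\mT^*$ be the set of tight triangles. For a non-blank pair $xy$, let $Z^*(xy)$ be the set of $z$ with $xyz\in\mT^*$, and put $d^*(xy)=|Z^*(xy)|$. We need three estimates.
\begin{itemize}\itemsep0em
\item Lemma~\ref{lem:clique} gives $d^*(xy)^2\le1+\int_{Z^*(xy)}u$. Distinguishing whether $d^*(xy)\le1$, we get $d^*(xy)^2\le d^*(xy)+\int_{Z^*(xy)}u$. Integrating over all pairs and using $t\le1$ yields $\int_{\mT^*}d^*(xy)\le T+U$.
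\item If $xyz$ is tight, then $x\in Z^*(yz)\subseteq C(y)$. Lemma~\ref{lem:clique} gives $d^*(yz)\le d(xyz)+u(x)$, so $\int_{\mT^*}(d^*(yz)-d(xyz))\le U$.
\item The integral $\int_{\mT^*}(d(xy)-d^*(xy))$ equals the integral of $d^*(d-d^*)$ over the non-blank pairs, which is at most $2AB/k$.
\end{itemize}
Apply the first estimate to $xy$ and $xz$, the second to $yz$, and the third to all three edges. This gives $\int_{\mT^*}\kappa\le2T+3U+6AB/k$. The other triangles have $\kappa\le6A/k$, so
\begin{equation}\label{eq:loss}
\int_\mT\kappa\le2\nu+3U+12AB/k .
\end{equation}

Insert~\eqref{eq:gain} and~\eqref{eq:loss} into Proposition~\ref{prop:key}. Since $\nu\ge4A$, the total coefficient of $U$ on the left is at least $\frac7{16}\lambda-\frac13\lambda-6/\nu>0$. The coefficient of $AB/\nu$ is $1/50000-12/k\ge10^{-6}$.
\end{proof}

\subsection{Descending to a bounded number of colors}\label{sec:descent}

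Even when $B/\nu$ is small, it may be far too large to extract a triangle-free coloring from $G$ directly. We therefore pass to neighborhoods until only a fixed number of colors is left.

\begin{proposition}\label{prop:descent}
For every $\eps\in(0,1)$ and every sufficiently large $l_0$ there is a constant $D$ with the following property. If $c$ is sufficiently large and (A1) and (A2) hold, then
\[
\nu\le e^{1/l_0}\Big(\frac{s_{l_0}+1}{(l_0-1)!}+\eps\Big)(c-1)!+D\,(B+\lambda_cU).
\]
\end{proposition}

\begin{proof}
Let $S\subseteq V$, and let $I\subseteq[c]$ be a set of $l$ colors. Let $G_{S,I}$ be the restriction of $G$ to $S$ in which all colors outside $I$ are made blank. The notions of tightness, $j(x)$, and $C(x)$ always refer to $G$. Define
\[
E(S,I)=B(S,I)+\lambda_l\,U(S,I),
\]
where $B(S,I)$ is the mass of the triangles of $G_{S,I}$ that are not tight and $U(S,I)$ is the mass of its blank pairs. Put $\delta=\eps^2/45$, $s=s_{l_0}$, and $a_{l_0}=s+1+\eps(l_0-1)!$. We will choose $D_{l_0}\ge1/\delta$ below. For $l>l_0$ let
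\[
a_l=(1+l^{-2})(l-1)\,a_{l-1}\qquad\text{and}\qquad D_l=(1+l^{-2})^2D_{l-1}.
\]
We show by induction on $l\in\{l_0,\dots,c\}$ that
\begin{equation}\label{eq:descent}
|S|\le a_l+D_l\,E(S,I).
\end{equation}
The case $l=c$ proves the proposition, because $\prod_{l>l_0}(1+l^{-2})\le e^{1/l_0}$.

\medskip\noindent\textbf{The base case.}
Let $l=l_0$ and $\eta=1/(4s(s+1))$. We may assume that $|S|\ge s+1$, and that $c$ is large enough for $\bar u_c\le1/(2s)$. Write $K_{s+1}(q)$ for the complete $(s+1)$-partite graph with parts of size $q$. By repeated use of the bipartite Ramsey theorem, there is a $q$ such that every $l_0$-coloring of $K_{s+1}(q)$ contains a $K_{s+1}(2)$ in which any two parts are joined in a single color. By the Erd\H{o}s--Stone theorem~\cite{ErdosStone}, there is an $R$ such that every graph on $R$ vertices of edge density at least $1-1/s+\eta$ contains $K_{s+1}(q)$.

Sample $v_1,\dots,v_R\in S$ independently and uniformly, and join the indices $a\ne b$ if $v_b\notin C(v_a)$. By Lemma~\ref{lem:clique}, the expected edge density is at least
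\[
1-\frac{1+\bar u_c}{s+1}\ge1-\frac1s+2\eta .
\]
So this graph contains $K_{s+1}(q)$ with probability at least $\eta$.

Suppose that it does, and that in $G_{S,I}$ no two samples form a blank pair and no three form a triangle that is not tight. In particular the samples are distinct. We obtain pairs of vertices $P_1,\dots,P_{s+1}$, any two of which are joined in a single color. A triangle on these vertices would meet two of the $P_a$ and so could not be tight. Hence there is no such triangle. The colors between the $P_a$ thus form a triangle-free $l_0$-coloring of $K_{s+1}$, in which vertex $a$ misses the color of the edge inside $P_a$. This contradicts the definition of $s$.

The probability of sampling a blank pair or a triangle that is not tight is therefore at least $\eta$. It is also at most $R^3E(S,I)/|S|$. Hence~\eqref{eq:descent} holds with $D_{l_0}=\max(1/\delta,R^3/\eta)$.

\medskip\noindent\textbf{The induction step.}
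Let $l>l_0$ and write $E=E(S,I)$. We may assume that $|S|>a_l\ge\eps(l-1)!$ and $E<\delta|S|$, since otherwise~\eqref{eq:descent} is immediate. Our aim is to find a vertex whose neighborhood in the color of its tight triangles is small enough to be discarded.

Apply Proposition~\ref{prop:explicit} to $G_{S,I}$. If $|S|<3(l-1)!$, first scale the weight up so that the total mass is $3(l-1)!$. Writing $T(S,I)$ for the mass of all triangles of $G_{S,I}$, we get
\[
T(S,I)+\lambda_lU(S,I)\ge|S|\,\min\Big(1,\frac{|S|}{3(l-1)!}\Big)^2\ge5\delta|S| .
\]
So the tight triangles of $G_{S,I}$ have mass at least $4\delta|S|$.

For $v\in S$, let $B_S(v)$ be the mass of the pairs that complete $v$ to a non-tight triangle of $G_{S,I}$, and let $u_S(v)$ be the blank degree of $v$ in $G_{S,I}$. Then $\int_S(B_S+\lambda_lu_S)=E$. Let $S'$ consist of the vertices $v\in S$ with
\begin{equation}\label{eq:typical}
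B_S(v)+\lambda_lu_S(v)\le\frac{E}{\delta|S|}<1 .
\end{equation}
Markov's inequality gives $|S\setminus S'|\le\delta|S|$. As $t\le1$, the tight triangles of $G_{S,I}$ inside $S'$ have mass at least $\delta|S|$. Hence there is an $x\in S'$ such that $j=j(x)$ lies in $I$ and $Q=C(x)\cap S'$ has mass at least $\sqrt\delta\ge\delta$. Note that $j(v)=j$ for all $v\in Q$.

By Lemma~\ref{lem:clique}, each pair $vv'$ in $Q$ has color $j$ or is blank in $G$. For fixed $v$, the integral of $|N_j(v)\cap N_j(v')\cap S|$ over $v'\in Q$ is thus at most $t_j(v)+\bar u_c|S|$. The Cauchy--Schwarz inequality gives
\[
\Big(\int_{v\in Q}|N_j(v)\cap S|\Big)^2\le|S|\int_{(v,v')\in Q\times Q}|N_j(v)\cap N_j(v')\cap S|\le|S|\,|Q|\,(1+\bar u_c|S|).
\]
So some $v\in Q$ satisfies $|N_j(v)\cap S|\le|S|\sqrt{(1/|S|+\bar u_c)/\delta}$. Recall that $|S|\ge\eps(l-1)!$ and $\bar u_c\le l\,2^{1-l}$. If $l_0$ is large enough in terms of $\eps$, then together with~\eqref{eq:typical} we obtain
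\begin{equation}\label{eq:pivot}
|N_j(v)\cap S|+u_S(v)\le\frac{|S|}{2l^2}\qquad\text{and}\qquad\lambda_lB_S(v)\le\frac E{l^2}.
\end{equation}

For the $l-1$ colors $i\in I\setminus\{j\}$, put $S_i=N_i(v)\cap S$ and $I_i=I\setminus\{i\}$. The pairs that become blank in $G_{S_i,I_i}$ have color $i$. They form triangles with $v$, and these are not tight because $i\ne j(v)$. Since the $S_i$ are disjoint,
\[
\sum_iE(S_i,I_i)\le E+\lambda_lB_S(v)\le(1+l^{-2})E .
\]
By~\eqref{eq:pivot} and the induction hypothesis,
\[
|S|\le(1+l^{-2})\sum_i|S_i|\le(1+l^{-2})\Big((l-1)a_{l-1}+D_{l-1}(1+l^{-2})E\Big)=a_l+D_lE .\qedhere
\]
\end{proof}

\subsection{Colorings with missing colors}\label{sec:missing}

It remains to show that, on the factorial scale, nothing is gained by letting different vertices miss different colors. The following observation supplies the values of $l$ at which a recursion is nearly tight.

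\begin{lemma}\label{lem:harmonic}
Let $(b_l)$ be a bounded sequence of positive reals with $\beta=\limsup b_l>0$. Along some subsequence we have $b_l\to\beta$ and $b_l\ge(1-o(1/l))\,b_{l-1}$.
\end{lemma}

\begin{proof}
Fix $0<\gamma<\min(\beta,1)$. It suffices to find infinitely many $l$ with $b_l\ge\beta-\gamma$ and $b_l\ge(1-\gamma/l)b_{l-1}$. Suppose that there is none beyond $l_1$. For $l>l_1$, the bound $b_l\ge\beta-\gamma$ then implies $b_{l-1}>b_l/(1-\gamma/l)$. Iterating downwards gives $b_{l_1}\ge(\beta-\gamma)\prod_{l_1<i\le l}(1-\gamma/i)^{-1}$ for arbitrarily large $l$. This is impossible, as the product diverges.
\end{proof}

\begin{proposition}\label{prop:missing}
We have $\limsup_{l\to\infty}s_l/(l-1)!\le\rho$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$. For a triangle-free $l$-coloring $F$ of a complete graph, let $v(F)$ be its order and $p(F)$ the number of its vertices that miss some color. Define
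\[
f_l=\max_F\Big(p(F)+\frac\eps l\,v(F)\Big)\ge s_l .
\]
We have $v(F)\le r_l\le3\,l!$. Also $p(F)\le s_l\le M_l\le3(l-1)!$ for $l\ge4$, by~\eqref{eq:chain} and Proposition~\ref{prop:explicit}. So $\beta=\limsup f_l/(l-1)!$ is finite, and it suffices to prove $\beta\le\rho+3\eps$. Assume that $\beta>3\eps$. By Lemma~\ref{lem:harmonic}, we may let $l$ run through a sequence with $f_l/(l-1)!\to\beta$ and $f_l\ge(l-1-o(1))f_{l-1}$. Let $F$ attain $f_l$. Then $p(F)>0$ for large $l$.

Partition the vertices counted by $p(F)$ into sets $V_1,\dots,V_l$, where every vertex of $V_i$ misses color $i$. Choose a color $j$ and a vertex $x\in V_j$. For $i\ne j$, let $F_i$ be the restriction of $F$ to the disjoint union $N_i(x)\cup V_i$. It has no edge of color $i$, so it is a triangle-free $(l-1)$-coloring. A vertex of $N_i(x)$ that misses a color in $F$ misses one other than $i$, and so it is counted by $p(F_i)$. The sets $N_i(x)$ with $i\ne j$ partition the vertices other than $x$. Hence
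\[
\sum_{i\ne j}p(F_i)\ge p(F)-1\qquad\text{and}\qquad\sum_{i\ne j}v(F_i)=v(F)-1+p(F)-\#V_j .
\]
It follows that
\[
(l-1)f_{l-1}\ge\sum_{i\ne j}\Big(p(F_i)+\frac\eps l\,v(F_i)\Big)\ge f_l-2+\frac\eps l\big(p(F)-\#V_j\big).
\]
Since $(l-1)f_{l-1}-f_l\le o((l-2)!)$, we get $p(F)-\#V_j=o((l-1)!)$. Color $j$ does not appear in $V_j$, so $\#V_j\le r_{l-1}$. Therefore $f_l\le r_{l-1}+(3\eps+o(1))(l-1)!$, as required.
\end{proof}

\section{Proofs of the main statements}\label{sec:proofs}

Theorem~\ref{thm:intro} is the combination of Theorems~\ref{thm:main} and~\ref{thm:explicit}.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
For $c\ge4$, apply Lemma~\ref{lem:admissible} to the pairs in Proposition~\ref{prop:explicit}. For $c\le3$ the bound follows from the known values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
There is nothing to prove unless (A1) holds. By Lemma~\ref{lem:admissible}, for every $\eta>0$ there are colorings of arbitrarily small weight that satisfy (A2) and $\Phi_\lambda\ge2M_c-\eta$. Proposition~\ref{prop:stability} then gives $2M_c\le2(c-1)M_{c-1}+2$.
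\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:chain}, it suffices to show that $\mu=\limsup M_c/(c-1)!$ is at most $\rho$. Theorem~\ref{thm:explicit} gives $\mu\le3$, and we may assume $\mu>0$. By Lemma~\ref{lem:harmonic}, let $c=k+1$ run through a sequence with $M_c/(c-1)!\to\mu$ and $M_c\ge(k-o(1))M_k$. Then (A1) holds for all large $c$ in this sequence.

For each such $c$, choose $G$ satisfying (A2) and $\Phi_\lambda(G)\ge2M_c-1$. Take its weight so small that the term $O(w)$ in Proposition~\ref{prop:stability} is at most $1$. That proposition gives
\[
\frac{AB}{10^6\,\nu}\le2(kA-M_c)+4\le o(A),
\]
so $B=o(\nu)$. Also $\lambda_cU\le\lambda_c\bar u_c\nu=o(\nu)$. Now fix $\eps\in(0,1)$ and a sufficiently large $l_0$. The constant $D$ in Proposition~\ref{prop:descent} does not depend on $c$, and $\nu\ge M_c-1$. Letting $c\to\infty$, we obtain
\[
\mu\le e^{1/l_0}\Big(\frac{s_{l_0}+1}{(l_0-1)!}+\eps\Big).
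\]
Letting $l_0\to\infty$, Proposition~\ref{prop:missing} gives $\mu\le\rho+\eps$. Since $\eps$ was arbitrary, $\mu\le\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:five}]
We recall Chung's coloring of $K_{50}$~\cite{Chung}. Take a triangle-free coloring on a set $X$ of $16$ vertices with colors $\alpha$, $\beta$, and $4$. The new vertex set consists of two vertices $p,q$ and three layers $X\times\{i\}$, with $i\in\{1,2,3\}$ read modulo $3$. For distinct $x,y\in X$, the edges are colored as follows:
\[
\begin{array}{c|ccc}
\text{color of }xy&\alpha&\beta&4\\\hline
(x,i)(y,i)&i+1&i+2&4\\
(x,i)(y,i+1)&i+1&i&4
\end{array}
\]
The edge $(x,i)(x,i+1)$ has color $i+2$. Both $p$ and $q$ are joined to layer $i$ in color $i$, and $pq$ has color $4$.

A triangle of color $4$ would project to one in $X$. By symmetry it remains to check color~$1$, which does not occur inside layer $1$ and so forms no triangle through $p$ or $q$. Its edges within layers $1$ and $2$ project to color $\beta$, and those within layers $1$ and $3$ project to color $\alpha$. Between layers $2$ and $3$ it consists of the matching edges $(x,2)(x,3)$. A triangle of color $1$ would have to use such an edge and a vertex $(y,1)$, forcing $xy$ to have both colors $\alpha$ and $\beta$. So the coloring is triangle-free.

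If $R_4(3)=51$, Fox's construction on $100u+1$ vertices has one part of size $2u+1$ and $49$ parts of size $2u$. Base it on Chung's coloring, with the larger part at $p$. The parts at $p$ and $q$ together have $4u+1$ vertices, and every other vertex is joined to all of them in one of the colors $1,2,3$. We may therefore recolor their union with colors $4$ and $5$ in any way without creating monochromatic triangles elsewhere. By Goodman's theorem~\cite{Goodman59}, this can be done with only $\frac23u(u-1)(4u+1)$ monochromatic triangles, which is $u$ fewer than $\binom{2u+1}3+\binom{2u}3$.
\end{proof}

\section{Discussion and Outlook}\label{sec:discussion}

The conjecture $M_c=r_{c-1}$ remains open for every $c\ge5$. By~\eqref{eq:chain}, it splits into the two assertions $M_c=s_c$ and $s_c=r_{c-1}$, and we have proved each of them up to an error of $o((c-1)!)$. Both arguments need the Greenwood--Gleason recursion to be nearly tight. If $\rho=0$, they give $M_c=o((c-1)!)$ but no bound on the ratio $M_c/r_{c-1}$. For that ratio we only know the bound $O(c)$ that follows from~\eqref{eq:decaen}.

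An exact proof faces a further obstacle. If the first $c-1$ colors are triangle-free, then the last color has independence number at most $r_{c-1}$. For large $r$, however, $r$ disjoint cliques do not minimize the triangle density among graphs of independence number at most $r$, as Nikiforov~\cite{Nikiforov} showed. A proof of the conjecture must therefore use more about the other colors than this bound. In our argument, Lemma~\ref{lem:clique} plays that role.

We did not optimize the threshold in Theorem~\ref{thm:recursion}. It would be interesting to know whether $M_c\le(c-1)M_{c-1}+1$ holds for all $c\ge2$. This would give $M_c\le\lfloor e(c-1)!\rfloor$ for all such $c$. A direct proof would also recover the values $1/25$ and $1/256$ without flag algebras.

\end{document}
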